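# Almost linear lossy kernels for connected distance-r domination, on nowhere dense classes and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siebertz proved that Connected Distance-$r$ Dominating Set has an $\alpha$-approximate bi-kernel of polynomial size on every nowhere dense class, for every $\alpha>1$. He asked whether the size can be made almost linear. We show that it can. The bound of $O(k^{1+\delta})$ vertices holds on every monadically dependent, semi-ladder-free class, and such classes can be dense. It improves to $O(k)$ if the class also has bounded merge-width, which covers all classes of bounded expansion. The output needs no annotation, and the exponent of the running time is an absolute constant. We also show that semi-ladder-freeness cannot be dropped unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1. Introduction

### Definitions

Fix $r\ge1$. Input graphs are connected, since otherwise there is no solution. A set $D$ *$r$-dominates* $Z$ in $G$ if every vertex of $Z$ is within distance $r$ of $D$. We write:

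- $\gamma_r(G)$ for the minimum size of a set that $r$-dominates $V(G)$;
- $\mathrm{cds}_r(G,Z)$ for the minimum size of a connected set that $r$-dominates $Z$;
- $\mathrm{cds}_r(G)=\mathrm{cds}_r(G,V(G))$.

We use lossy kernelization as defined by Lokshtanov et al. [18]. For parameter $k$, a feasible solution $D$ has value $\min(|D|,k+1)$, and an infeasible one has value $\infty$. An *$\alpha$-approximate kernel* consists of two polynomial-time algorithms. The first outputs an instance of size bounded in terms of $k$. The second lifts every $c$-approximate solution of that instance to an $\alpha c$-approximate solution of the input. A *bi-kernel* may output an instance of another problem, such as the *annotated* problem in which only a given set $Z$ must be dominated.

A *transduction* expands a graph by finitely many arbitrary unary predicates, redefines the edges by a fixed first-order formula, and takes an induced subgraph. A class is *monadically dependent* if no transduction produces all graphs from it.

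A *semi-ladder* of length $\ell$ for a binary relation $R$ is a sequence $(a_1,b_1),\dots,(a_\ell,b_\ell)$ such that $R(a_i,b_j)$ holds for all $i<j$ and $R(a_i,b_i)$ fails for all $i$ [14]. The $a_i$ are then distinct, and so are the $b_i$. A class is *semi-ladder-free* if the relation $\mathrm{dist}\le1$ has semi-ladders of only bounded length in its graphs.

Every nowhere dense class is monadically dependent [1]. It is also semi-ladder-free, because a semi-ladder of length $3p$ yields a $K_{p,p}$ subgraph. Bounded merge-width [10] is a strengthening of monadic dependence that holds for all classes of bounded expansion or bounded twin-width. Our kernels use it only through Fact A below.

### Best previous results

- **Nowhere dense classes, all $r$.** Siebertz [21] gave an $\alpha$-approximate annotated bi-kernel with $O(q(k)^{2+\delta})$ vertices, where $q$ is a polynomial whose degree depends on $r$. The exponent of his running time depends on $\alpha$. He asked for almost linear size. The journal version, by Eiben, Kumar, Mouawad, Panolan and Siebertz [12], also gives a polynomial bound, and I know of no later improvement.
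- **Bounded expansion, $r=1$.** Eiben et al. [12] gave a linear $\alpha$-approximate bi-kernel.
- **Larger classes, $r=1$.** Size $k^{O(d^2/(\alpha-1))}$ is known for $K_{d,d}$-free graphs [12]. Chatterjee, Gupta, Saurabh, Seetharaman and Upasana [4] recently extended this to graphs with no semi-ladder of length $d$.
- **Without connectivity.** Exact bi-kernels of linear size exist on bounded expansion classes [7], and of almost linear size on nowhere dense classes [13].

For the connected problem some loss is necessary. On a suitable class of bounded expansion it has no exact polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [7].

### New results

The *quotient* of $G$ by a partition of $V(G)$ has the parts as vertices. Two distinct parts are adjacent if some edge of $G$ joins them.

**Theorem 1.** Let $\mathcal C$ be monadically dependent and semi-ladder-free. Let $r\ge1$ and $\varepsilon,\delta>0$. If $\mathcal C$ has bounded merge-width, $\delta=0$ is also allowed. There are a constant $c$ and a deterministic algorithm that, given a connected $G\in\mathcal C$, computes a quotient $Q$ of $G$ and sets $Z\subseteq W\subseteq V(G)$ with the following properties.

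**(a)** $|V(Q)|\le|W|\le c\,\gamma_r(G)^{1+\delta}$ and $|E(Q)|\le|E(G[W])|$.

**(b)** $\mathrm{cds}_r(Q)\le \mathrm{cds}_r(G)$. From any connected $r$-dominating set $S$ of $Q$, one can compute a connected $r$-dominating set of $G$ of size at most $(1+\varepsilon)|S|$.

**(c)** $\mathrm{cds}_r(G[W],Z)\le(1+\varepsilon)\,\mathrm{cds}_r(G)$. From any connected $S$ that $r$-dominates $Z$ in $G[W]$, one can compute a connected $r$-dominating set of $G$ of size at most $(1+\varepsilon)|S|$.

All algorithms run in time $c\cdot|V(G)|^{O(1)}$, where the exponent is an absolute constant.

**Corollary 2.** Let $\mathcal C,r,\delta$ be as above, and let $\alpha>1$. Connected Distance-$r$ Dominating Set on $\mathcal C$ has an $\alpha$-approximate (bi-)kernel with $O(k^{1+\delta})$ vertices. The output can be either

- an annotated instance on an induced subgraph of the input, or
- an unannotated instance, whose graph need not lie in $\mathcal C$.

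On nowhere dense classes the output has $O(k^{1+\delta})$ vertices and edges, for every $\delta>0$. On classes of bounded expansion it has $O(k)$ vertices and edges.

This answers the question of [21], and it extends the linear bound of [12] to every $r$. It also covers dense classes. By Lemma 5, it applies to induced subgraphs of fixed powers of graphs from a nowhere dense class. For map graphs, which are induced subgraphs of squares of planar graphs, it gives $O(k)$ vertices. It does not subsume the results for $r=1$ in [4, 12] on classes that are not monadically dependent.

Neither hypothesis on $\mathcal C$ can be removed. Under Gap-ETH, each subgraph-closed somewhere dense class has no approximate kernel for some $r$ [12, 21], and some of these classes are semi-ladder-free. For the other hypothesis we prove the following.

**Theorem 3.** There are $\alpha>1$ and a class $\mathcal D$ that is a transduction of a class of bounded expansion, such that Connected Dominating Set on $\mathcal D$ has no $\alpha$-approximate bi-kernel of polynomial size unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

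Such a class has bounded merge-width [10], so it is monadically dependent.

### Method

The proof in [21] uses a *$(k,r)$-domination core*: a set $Z$ such that any set of at most $k$ vertices that $r$-dominates $Z$ also $r$-dominates $G$. One route suggested there is to find such cores of almost linear size.

This is impossible even for trees. Take a path $v_1\dots v_p$ with $p\ge2$, attach $p$ pendant paths of length $r$ to each $v_i$, and let $k=2p$. Fix a leaf $\ell$ attached to $v_i$. The other leaves at $v_i$, together with all $v_j$ for $j\ne i$, $r$-dominate everything except $\ell$. So every core contains all $k^2/4$ leaves.

We use two different ideas.

1. We build an almost linear *approximate* core. Any set dominating it becomes dominating after adding a small fraction of further vertices (Section 3).
2. We give each core vertex its own colour, run a bounded number of rounds of colour refinement, and take the quotient. Shallow trees in the quotient lift to $G$, so no Steiner trees have to be computed (Section 4).

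The idea of cutting a solution into few pieces and reconnecting them comes from [12, 21].

## 2. Tools

In Sections 2–5, fix $\mathcal C$ and $r$ as in Theorem 1, and let $G\in\mathcal C$ have vertex set $V$. "Dominates" means "$r$-dominates". We write $N[v]$ for the closed neighbourhood of $v$, and $B(v)$ for the ball of radius $r$ around $v$. Formulas are first-order and may use unary predicates.

Call an exponent $\theta$ *admissible* if $\theta>0$, or if $\theta=0$ and $\mathcal C$ has bounded merge-width. The proof of Theorem 1 uses one external structural result.

**Fact A.** For every transduction and every admissible $\theta$ there is a constant $c$ with the following property. If the transduction produces $H$ from a graph in $\mathcal C$, and $\emptyset\neq A\subseteq V(H)$, then
$$|\{N_H(v)\cap A: v\in V(H)\}|\le c|A|^{1+\theta}.$$

For $\theta>0$ this is the theorem of Dreier, Mählmann, McCarty, Pilipczuk and Toruńczyk [9], since transductions preserve monadic dependence. The monadically stable case, which includes all nowhere dense classes, is in [8]. For $\theta=0$ it combines Dreier and Toruńczyk [10, Theorem 1.12] with Bonamy and Geniet [2, Theorem 1.5].

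For a formula $\varphi(x,y)$, call $\varphi(v,A)=\{a\in A:\varphi(v,a)\}$ the *trace* of $v$ on $A$.

**Lemma 4 (counting).** Fix formulas $\eta(x,y)$ and $\varphi(x,y)$, and an admissible $\theta$. Suppose that in some expansion of $G$ by unary predicates, $\eta$ defines an equivalence relation. Let $U$ be a union of $m\ge1$ of its classes, and let $A\subseteq V$. Then the number of distinct pairs $([v]_\eta,\varphi(v,A))$ with $v\in U$ is
$$O\big((m+|A|)^{1+\theta}\big).$$
The constant depends only on $\mathcal C,\eta,\varphi,\theta$.

*Proof.* From each of the $m$ classes not contained in $A$, choose one vertex outside $A$. Let $P$ be the set of chosen vertices. Define a graph $H$ by joining each $v\notin A\cup P$ to $\varphi(v,A)\cup\eta(v,P)$. This is a fixed transduction, with new predicates for $A$ and $P$.

For $v\in U\setminus(A\cup P)$, the set $N_H(v)\subseteq A\cup P$ determines the pair of $v$, so Fact A bounds the number of these pairs. At most $m+|A|$ vertices of $U$ remain. ∎

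Taking $\eta$ to be always true shows that a fixed formula has $O(|A|^{1+\theta})$ traces on a nonempty set $A$. Let $\pi(y)$ be the maximum number of distinct sets $B(v)\cap A$, over all $G\in\mathcal C$ and $|A|\le y$. Then, for every admissible $\theta$,
$$\pi(y)=O(y^{1+\theta})\qquad (y\ge1).\tag{1}$$

The next lemma is known for nowhere dense classes [14]; see also [19] for the semi-ladder-free setting. We include a direct proof.

**Lemma 5.** For every $r\ge 1$, the relation $\mathrm{dist}\le r$ has semi-ladders of only bounded length in $\mathcal C$.

*Proof.* We use induction on $r$. The case $r=1$ is the hypothesis. Let $R$ be the relation $\mathrm{dist}\le r-1$ and $S$ the relation $\mathrm{dist}\le1$.

Suppose there are arbitrarily long semi-ladders $(a_i,b_i)_{i\le\ell}$ for $\mathrm{dist}\le r$. For $i<j$, choose $c_{ij}$ with $R(a_i,c_{ij})$ and $S(c_{ij},b_j)$. Since $\mathrm{dist}(a_h,b_h)>r$ for all $h$, both $R(a_j,c_{ij})$ and $S(c_{ij},b_i)$ fail.

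By Ramsey's theorem for triples, we may assume that for $h\notin\{i,j\}$ the truth values of $R(a_h,c_{ij})$ and $S(c_{ij},b_h)$ depend only on whether $h<i$, $i<h<j$ or $j<h$. If one of these six values is true, the table gives a semi-ladder for $R$ or $S$ of length at least $\lfloor \ell/2\rfloor$.

| Position | $R(a_h,c_{ij})$ true | $S(c_{ij},b_h)$ true |
|---|---|---|
| $h<i$ | $(a_{2p},c_{2p-1,2p})$, $p$ increasing | $(c_{2p-1,2p},b_{2p-1})$, $p$ decreasing |
| $i<h<j$ | $(a_p,c_{1p})$, $p=2,\dots,\ell$ | $(c_{p\ell},b_p)$, $p=1,\dots,\ell-1$ |
| $j<h$ | $(a_{2p},c_{2p-1,2p})$, $p$ decreasing | $(c_{2p-1,2p},b_{2p-1})$, $p$ increasing |

So for large $\ell$ all six values are false. Thus $R(a_h,c_{ij})$ holds exactly when $h=i$, and $S(c_{ij},b_h)$ holds exactly when $h=j$.

Let $p=\lfloor\ell/3\rfloor$ and $A_1=\{a_1,\dots,a_p\}$. Let $A_2$ consist of $p$ vertices among $b_{p+1},\dots,b_{3p}$ that are not in $A_1$. The formula
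$$(y\in A_1\wedge R(y,x))\vee(y\in A_2\wedge S(x,y))$$
has all $p^2$ sets $\{a_i,b_j\}$, with $a_i\in A_1$ and $b_j\in A_2$, as traces on $A_1\cup A_2$. For large $p$ this contradicts Lemma 4 with $\theta=1/2$. ∎

From now on, let $d\ge1$ bound the length of semi-ladders for $\mathrm{dist}\le r$ in $\mathcal C$.

**Lemma 6 (reconnecting; cf. [12, 21]).** Let $H$ be a graph and $Y$ a nonempty connected vertex set. Suppose $D$ dominates $Y$ in $H$, and $H[D]$ has $p$ components. One can compute in polynomial time a connected set $D'$ that dominates $Y$ in $H$, with $|D'|\le|D|+2r(p-1)$. If $Y=V(H)$, then $D'\supseteq D$.

*Proof.* Suppose $p\ge2$. Let $K$ be one component and let $K'=D\setminus K$. If $K$ or $K'$ dominates no vertex of $Y$, delete it. This never happens when $Y=V(H)$.

Otherwise the subsets of $Y$ dominated by $K$ and by $K'$ are nonempty and cover $Y$. As $Y$ is connected, they intersect or are joined by an edge. Hence $\mathrm{dist}_H(K,K')\le2r+1$, and we add the at most $2r$ inner vertices of a shortest $K$–$K'$ path.

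Either step reduces the number of components. Repeat until one remains. ∎

## 3. An almost linear approximate core

We start with a greedy procedure in the spirit of the progressive algorithms of [14].

**Lemma 7.** Let $C,Y\subseteq V$ be nonempty, with $B(u)\cap Y\ne\emptyset$ for all $u\in C$. One can compute in polynomial time distinct vertices $u_1,\dots,u_j\in C$ (possibly $j=0$) and a set $X\subseteq Y$ such that:

1. $X$ dominates $C$, and $|X|\le\pi(j)$;
2. every vertex of $Y$ lies in at most $d$ of the balls $B(u_1),\dots,B(u_j)$.

*Proof.* Suppose $u_1,\dots,u_i$ have been chosen. Let $X$ contain one vertex of $Y$ for each trace $B(v)\cap\{u_1,\dots,u_i\}$ realized by some $v\in Y$. If $X$ dominates $C$, stop. Otherwise let $u_{i+1}\in C$ be a vertex not dominated by $X$.

The current $X$ dominates $u_1,\dots,u_i$, because $Y$ does. So $u_{i+1}$ is new, the procedure terminates, and item 1 holds.

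Suppose $v\in Y$ lies in $B(u_{i_1}),\dots,B(u_{i_\ell})$, where $i_1<\dots<i_\ell$. Let $v_p$ be the representative of $v$ in $X$ at the moment $u_{i_p}$ was chosen. Then $v_p\notin B(u_{i_p})$, while $v_q\in B(u_{i_p})$ for $p<q$. So the pairs $(u_{i_p},v_p)$ form a semi-ladder, and $\ell\le d$. ∎

**Proposition 8.** Fix an integer $t\ge1$ and an admissible $\delta$. Given a connected $G\in\mathcal C$, one can compute in polynomial time a nonempty connected set $Z$ of size $O(\gamma_r(G)^{1+\delta})$ with the following property. For every $D\subseteq V$ that dominates $Z$, one can compute in polynomial time at most $|D|/t$ vertices whose addition makes $D$ dominate $G$.

*Proof.* Apply Lemma 7 with $C=Y=V$, and call the resulting dominating set $X_0$. A minimum dominating set meets every ball $B(u_i)$, so item 2 gives $j\le d\gamma_r(G)$. Therefore
$$x:=|X_0|\le\pi(d\gamma_r(G)).\tag{2}$$

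Let $L\ge1$ be an integer, to be chosen in Step 5. No constant before that point depends on $L$.

**Step 1: construction.** We work in levels $i=0,1,\dots$, with a set $U_i$ of active vertices and a set $X_i\supseteq X_0$. Initially $U_0=V$.

At level $i$, partition $U_i$ into *cells* according to the trace $B(u)\cap X_i$. For a cell $C$, put
$$I(C)=\bigcap_{u\in C}B(u).$$
Any one vertex of $I(C)$ dominates all of $C$. The set $I(C)$ is nonempty, since it contains the common trace on $X_i$ and $X_i$ is dominating.

Treat each cell $C$ as follows.

- **(i)** If $B(u)=I(C)$ for some $u\in C$, *close* $C$ and put $Z_C=\{u\}$.

Otherwise apply Lemma 7 to $C$ and $Y=V\setminus I(C)$. This gives $u_1,\dots,u_j$ and a set $X_C$.

- **(ii)** If $j\ge L$, *close* $C$ and put $Z_C=\{u_1,\dots,u_L\}$.
- **(iii)** If $j<L$, leave $C$ active. Here $|X_C|\le\pi(L)$.

Let $U_{i+1}$ be the union of the cells of type (iii). Let $X_{i+1}$ be the union of $X_i$ and their sets $X_C$.

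**Step 2: $U_{d+1}$ is empty.** We use the fact that chains of intersections are short when semi-ladders are short (cf. [16]).

Suppose $u\in U_{d+1}$. Let $C_0\supseteq\dots\supseteq C_{d+1}$ be its cells at the successive levels, so that $I(C_0)\subseteq\dots\subseteq I(C_{d+1})$. For $0\le i\le d$, choose $a_i\in X_{C_i}\cap B(u)$.

We have $a_i\notin I(C_i)$, so some $b_i\in C_i$ satisfies $a_i\notin B(b_i)$. We also have $a_i\in X_{i+1}\cap B(u)$, so $a_i\in I(C_{i+1})$. For $i<j$ it follows that $a_i\in I(C_j)\subseteq B(b_j)$. This is a semi-ladder of length $d+1$, a contradiction.

Hence the closed cells partition $V$. This partition is defined by one fixed formula, using predicates for $X_i$ and $U_i\setminus U_{i+1}$, $0\le i\le d$. The formula says that two vertices were closed at the same level $i$ and have the same trace on $X_i$.

**Step 3: the number of cells.** Level $i$ has at most $\pi(|X_i|)$ cells, and
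$$|X_{i+1}|\le|X_i|+\pi(|X_i|)\,\pi(L).$$
By (1) and induction, $|X_i|=O\big((xL^i)^{(1+\theta)^i}\big)$ for $i\le d$ and every admissible $\theta$. After rescaling $\theta$, the total number $M$ of closed cells satisfies
$$M=O\big((xL^d)^{1+\theta}\big)\quad\text{for every admissible }\theta.\tag{3}$$

The set $X_0\cup\bigcup_C Z_C$, with the union over closed cells, is dominating. Extend it to a connected set $Z$ by Lemma 6. Then
$$|Z|\le(2r+1)(x+LM).\tag{4}$$

**Step 4: counting missed cells.** Let $D$ dominate $Z$. If $|D|\ge tx$, add $X_0$ and we are done. So assume $|D|<tx$.

Call a closed cell $C$ *bad* if $D\cap I(C)=\emptyset$, and let $b$ be the number of bad cells. Adding one vertex of $I(C)$ for each bad cell makes $D$ dominating. It remains to prove $b\le|D|/t$, and we may assume $b\ge1$.

A cell of type (i) is not bad, because $D$ dominates $Z_C$. So let $C$ be a bad cell, of type (ii). For each $u\in Z_C$, the set $B(u)\cap D$ is nonempty and disjoint from $I(C)$. By item 2 of Lemma 7, at most $d$ vertices of $Z_C$ share any one such set. So the vertices of $C$ have at least $L/d$ distinct traces on $D$.

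Apply Lemma 4 to the partition into closed cells. Take $U$ to be the union of the bad cells, $A=D$, and $\varphi$ the relation $\mathrm{dist}\le r$. For every admissible $\theta$ we obtain
$$\frac Ld\, b=O\big((b+|D|)^{1+\theta}\big).\tag{5}$$

**Step 5: choice of $L$.** Let $\beta\le1$ be an admissible rational number, and use (5) with $\theta=\beta/(4d)$. By (3),
$$b+|D|\le M+tx=O\big((xL^d)^2\big).$$
Hence $(b+|D|)^\theta=O(x^{\beta/2}L^{1/2})$, and (5) gives
$$b\le c_1\,(x^\beta/L)^{1/2}\,(b+|D|).$$
Here $c_1$ is an integer depending only on $\mathcal C,r,t,\beta$. Set
$$L=\big\lceil c_1^2(t+1)^2x^\beta\big\rceil.$$
Then $b\le(b+|D|)/(t+1)$, which is $b\le|D|/t$.

Finally, (1)–(4) give $x=O(\gamma_r(G)^{1+\beta})$ and $|Z|=O\big(x^{\beta+(1+d\beta)(1+\beta)}\big)$. If $\delta>0$, take $\beta>0$ small enough. If $\delta=0$, take $\beta=0$. In both cases $|Z|=O(\gamma_r(G)^{1+\delta})$. ∎

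## 4. The quotient

Fix an integer $t\ge1$ and a nonempty set $Z\subseteq V$. Put $s=t+r$.

Define equivalence relations on $V$, each refining the previous one:

- $u\equiv_0v$ if $u=v$ or $u,v\notin Z$;
- $u\equiv_{i+1}v$ if $u\equiv_iv$ and the sets $N[u]$ and $N[v]$ meet the same $\equiv_i$-classes.

This is colour refinement without multiplicities, also known as bounded-depth bisimulation. Let $Q$ be the quotient of $G$ by $\equiv_s$.

Next define sets $W_{s+1}\subseteq W_s\subseteq\dots\subseteq W_0=:W$.

- $W_{s+1}$ contains one vertex from each $\equiv_{s+1}$-class. In particular, $Z\subseteq W_{s+1}$.
- $W_{i-1}$ consists of $W_i$ and one vertex realizing each pair $\big([u]_{\equiv_{i-1}},\,N[u]\cap W_i\big)$, $u\in V$.

These sets have the following extension property.

> $(*)$ If $1\le i\le s+1$, $v\in W_i$, $v\equiv_i a$ and $b\in N[a]$, then some $u\in W_{i-1}\cap N[v]$ satisfies $u\equiv_{i-1}b$.

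Indeed, $v\equiv_i a$ gives a vertex $u'\in N[v]$ with $u'\equiv_{i-1}b$. Let $u\in W_{i-1}$ realize the same pair as $u'$. Then $u\equiv_{i-1}b$, and $v\in N[u']\cap W_i=N[u]\cap W_i$.

**Lemma 9.** For every admissible $\delta$, we have $|V(Q)|\le|W|=O(|Z|^{1+\delta})$. Moreover, $|E(Q)|\le|E(G[W])|$.

*Proof.* Let $m_i$ be the number of $\equiv_i$-classes, so $m_0\le|Z|+1$. By induction on $i$, the relation $\equiv_i$ is defined by a fixed formula with a predicate for $Z$.

Let $A_i$ contain one vertex from each $\equiv_i$-class. The $\equiv_{i+1}$-class of $v$ is determined by its $\equiv_i$-class and by its trace on $A_i$ under the formula
$$\varphi(x,y):=\exists z\,(z\in N[x]\wedge z\equiv_i y).$$
So Lemma 4 gives $m_{i+1}=O(m_i^{1+\theta})$ for every admissible $\theta$. Lemma 4, with $\varphi$ the relation $\mathrm{dist}\le1$, also gives
$$|W_{i-1}|=O\big((m_{i-1}+|W_i|)^{1+\theta}\big).$$
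Composing these bounds yields $|W|=O\big(|Z|^{(1+\theta)^{2s+2}}\big)$. Choose $\theta$ small enough, or $\theta=0$ if $\delta=0$.

The set $W$ meets every $\equiv_s$-class, so $|V(Q)|\le|W|$.

Let $ab\in E(G)$ join two different $\equiv_s$-classes. Choose $v\in W_{s+1}$ with $v\equiv_{s+1}a$. By $(*)$, some edge $vu$ of $G[W]$ joins the same two classes. Thus every edge of $Q$ is the image of an edge of $G[W]$. ∎

**Lemma 10 (lifting).** Given a connected dominating set $S$ of $Q$, one can compute in polynomial time a set $D\subseteq W$ such that:

1. $|D|\le|S|$;
2. $G[D]$ has at most $1+|S|/t$ components;
3. $D$ dominates $Z$ in $G[W]$.

*Proof.* For $0\le i\le s$, say that $v$ *$i$-represents* $q\in V(Q)$ if $v\in W_i$ and $v$ is $\equiv_i$-equivalent to the vertices in $q$. Every $q$ has an $s$-representative. Applying $(*)$ to an edge of $G$ between $q$ and $q'$ gives:

> $(**)$ If $v$ $i$-represents $q$, $i\ge1$, and $qq'\in E(Q)$, then some $u\in N[v]$ $(i-1)$-represents $q'$.

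Root a spanning tree of $Q[S]$. For some residue modulo $t$, at most $|S|/t$ nodes have depth congruent to it. Delete the edge from each such node to its parent, if it has one. This partitions $S$ into at most $1+|S|/t$ rooted trees, each of depth at most $t-1$.

In each tree, map the root to an $s$-representative and proceed downwards using $(**)$. A node $q$ at depth $j$ in its tree receives an $(s-j)$-representative $\lambda(q)$, equal or adjacent to the image of its parent. The image of each tree is therefore connected. So $D=\lambda(S)$ satisfies items 1 and 2.

Let $z\in Z$. Then $\{z\}$ is a vertex of $Q$, so $Q$ has a path of length at most $r$ from some $q\in S$ to $\{z\}$. The vertex $\lambda(q)$ $i$-represents $q$ for some $i\ge s-t+1>r$.

Follow this path using $(**)$. We reach a vertex $u\equiv_0z$ at distance at most $r$ from $\lambda(q)$ in $G[W]$. Since $z\in Z$, we have $u=z$. This proves item 3. ∎

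## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Put $t=\lceil(4r+1)/\varepsilon\rceil$. Compute $Z$ by Proposition 8, and then $Q$ and $W$ as in Section 4. In both steps use an admissible $\delta'$ with $(1+\delta')^2\le1+\delta$.

**(a)** This follows from Proposition 8 and Lemma 9.

**(b)** The quotient map is surjective, preserves connectivity of vertex sets, and does not increase distances. Hence $\mathrm{cds}_r(Q)\le\mathrm{cds}_r(G)$.

Given $S$, compute $D$ by Lemma 10. By Proposition 8, adding at most $|S|/t$ vertices makes $D$ dominate $G$. The resulting set has at most $1+2|S|/t$ components. Lemma 6 turns it into a connected dominating set of size at most
$$|S|+\frac{|S|}{t}+2r\cdot\frac{2|S|}{t}\le(1+\varepsilon)|S|.$$

**(c)** Apply Lemma 10 to an optimal solution of $Q$. Then apply Lemma 6 in $G[W]$, with the connected set $Y=Z$. This gives
$$\mathrm{cds}_r(G[W],Z)\le(1+2r/t)\,\mathrm{cds}_r(Q)\le(1+\varepsilon)\,\mathrm{cds}_r(G).$$

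Conversely, let $S$ be connected and dominate $Z$ in $G[W]$. Then it also dominates $Z$ in $G$. Proposition 8 and Lemma 6 extend it to a connected dominating set of $G$ of size at most $(1+(2r+1)/t)|S|\le(1+\varepsilon)|S|$.

**Running time.** The construction has at most $d+1$ levels in Section 3 and $2s+2$ rounds in Section 4. Each takes polynomial time with an absolute exponent, as do the lifting procedures. Formulas occur only in the analysis and are never evaluated. ∎

*Proof of Corollary 2.* We may assume that $\delta$ is rational. Apply Theorem 1 with $(1+\varepsilon)^2\le\alpha$.

If $|W|>ck^{1+\delta}$, then $\mathrm{cds}_r(G)\ge\gamma_r(G)>k$. Every feasible solution then has the optimal value $k+1$. Output a one-vertex instance, and lift every solution to $V(G)$.

Otherwise output $(Q,k)$ or $((G[W],Z),k)$. By (b) and (c), the optimum grows by a factor of at most $1+\varepsilon$. Lifting increases the size of a feasible solution by a factor of at most $1+\varepsilon$. Both inequalities survive capping the values at $k+1$. Infeasible solutions are lifted to $V(G)$. The total loss is at most $(1+\varepsilon)^2\le\alpha$.

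In a nowhere dense class, $p$-vertex subgraphs have $O(p^{1+\theta})$ edges for every $\theta>0$. In a class of bounded expansion they have $O(p)$ edges [20]. The edge bounds now follow from (a), after rescaling $\delta$. ∎

## 6. Proof of Theorem 3

Here $r=1$. We combine many 3-SAT instances into one graph and force almost all parts of a good solution to select the same instance. Bonnet et al. [3] used a related synchronization against exact kernels for bounded twin-width. We need an approximation gap as well, and we use three known results.

**Fact B** (the factor-graph-preserving reductions of Feige and Jozeph [15]). There are $\rho>0$ and a polynomial-time map that sends $1^n$ and a 3-CNF formula $x$ of size at most $n$ to a 3-CNF formula $\psi_x$, such that:

- the number $m$ of clauses, and the set of variables of each clause, depend only on $n$;
- if $x$ is satisfiable, so is $\psi_x$;
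- otherwise every assignment violates at least $\rho m$ clauses of $\psi_x$.

By repeating all clauses, we may assume that $m$ exceeds any given constant.

**Fact C** (expanders; see [6]). There are constants $\Delta\ge1$ and $h>0$ such that, for every $p$, one can construct in time polynomial in $p$ a $p$-vertex graph of maximum degree at most $\Delta$ in which every set $A$ of at most $p/2$ vertices has at least $h|A|$ outgoing edges.

Suppose the vertices of such a graph are coloured and $b$ edges are bichromatic. Then all but at most $2b/h$ vertices have the most frequent colour. To see this, sum the expansion inequality over the other colour classes.

**Fact D** (Dell and van Melkebeek [5], Complementary Witness Lemma). Let $T(n)$ be a positive polynomial. Suppose a polynomial-time player can decide whether at least one of $T(n)$ given 3-CNF formulas of size at most $n$ is satisfiable, while sending only $O(T(n)\log T(n))$ bits to a computationally unbounded oracle that does not see the input. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

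### Construction

Let $x_1,\dots,x_T$, with $T\ge2$, be formulas of size at most $n$. Define a graph $H$ on the clause positions $[m]$. It is the union of an expander on $[m]$ and, for each variable, an expander on the positions containing that variable. Its maximum degree is at most $4\Delta$.

A *label* of $j\in[m]$ is a pair $(\ell,\sigma)$. Here $\ell\in[T]$, and $\sigma$ is an assignment to the variables of clause $j$ that satisfies that clause of $\psi_{x_\ell}$.

A *key* of an edge $e=ij$ of $H$ is a pair $(\ell,\tau)$, where $\ell\in[T]$ and $\tau$ assigns the variables common to clauses $i$ and $j$. Each label of $i$ or $j$ determines a key of $e$ by restriction.

The graph $G$ consists of the following.

- For each $j\in[m]$, a *block*. It has one vertex for each label of $j$, and two *guards* adjacent to all these labels.
- For each edge $e=ij$ of $H$ with $i<j$, and each key $\kappa$ of $e$, a *test* $(e,\kappa)$. It is adjacent to the labels of $i$ whose key differs from $\kappa$, and to the labels of $j$ whose key equals $\kappa$.
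- An *apex* adjacent to all labels.

Since $T\ge2$, every test has a neighbour, so $G$ is connected. Let $\mathcal D$ be the class of all graphs obtained in this way.

### The class $\mathcal D$ is a transduction of a class of bounded expansion

Form a graph $G^\circ$ from $G$ as follows. For each edge $e=ij$ with $i<j$, complement the edges between the tests of $e$ and the labels of $i$. Also add a vertex $w_e$ adjacent to the tests of $e$ and to the guards of $i$.

A fixed transduction recovers $G$. It marks the kinds of vertices, complements every label–test pair joined by a path of the form label–guard–$w_e$–test, and deletes the vertices $w_e$.

We bound the weak colouring numbers [17] of $G^\circ$, which implies bounded expansion [22]. Recall that, in a vertex order, $u$ is *weakly $p$-reachable* from $v$ if $u$ is the least vertex on some $v$–$u$ path of length at most $p$. We must bound the number of such $u$ in terms of $p$.

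Call the guards and the vertices $w_e$ *hubs*. Order the apex first, then the hubs, then the labels and tests.

- Labels and tests have bounded degree in $G^\circ$. A weakly reachable label or test is reached through labels and tests only, so their number is bounded.
- A weakly reachable hub is reached by a path avoiding the apex. Map block $i$, and the tests and $w_e$ of each edge $e=ij$ with $i<j$, to the vertex $i$ of $H$. Adjacent vertices map to equal or adjacent vertices, and each fibre contains at most $2+4\Delta$ hubs. As $H$ has bounded degree, the number of such hubs is bounded.

### The gap

Suppose some $x_\ell$ is satisfiable. Take the apex and the $m$ labels given by a satisfying assignment of $\psi_{x_\ell}$. On each edge $e=ij$ with $i<j$, the two chosen labels have the same key. The label of $j$ dominates the test of that key, and the label of $i$ dominates all other tests of $e$. Hence $\mathrm{cds}_1(G)\le m+1$.

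Now suppose no $x_\ell$ is satisfiable, and let $D$ be a dominating set of size $m+y$. Because of the guards, every block meets $D$. If a block meets $D$ in exactly one vertex, that vertex is a label, and we select it. In every other block we select an arbitrary label.

The number of blocks with at least two vertices of $D$, plus the number of tests in $D$, is at most $y$. So for all but $4\Delta y$ edges $e=ij$, both blocks meet $D$ exactly once and no test of $e$ is in $D$.

Take such an edge, with $i<j$, and let $\kappa$ be the key of the selected label of $i$. The test $(e,\kappa)$ must be dominated by the selected label of $j$, so the two keys agree. Thus the number $b$ of edges with disagreeing keys is at most $4\Delta y$.

Let $\ell^*$ be the most frequent instance index among the selected labels. At most $2b/h$ positions use another index.

Give each variable its most frequent value among the selected labels. Each edge of $H$ lies in at most three variable expanders. So at most $6b/h$ selected labels disagree with this assignment.

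The assignment satisfies the clauses of $\psi_{x_{\ell^*}}$ at all remaining positions. Therefore
$$\rho m\le 8b/h\le32\Delta y/h.$$
With $\mu=\min\{1,\rho h/(32\Delta)\}$, we conclude that $\mathrm{cds}_1(G)\ge(1+\mu)m$.

### The protocol

Put $\alpha=1+\mu/2$ and $k=2m$. Assume that $m$ is large enough that $\alpha(m+1)<(1+\mu)m$.

Suppose an $\alpha$-approximate bi-kernel of polynomial size exists on $\mathcal D$. The player builds $(G,k)$, reduces it, and sends the reduced instance to the oracle. The oracle returns an optimal solution, which the player lifts. By the gap, the lifted solution has value below $(1+\mu)m$ if and only if some $x_\ell$ is satisfiable.

The player sends $k^{O(1)}=n^{O(1)}$ bits, and this bound does not depend on $T$. Choose a polynomial $T(n)\ge2$ that exceeds it. Fact D gives $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

## References

1. H. Adler, I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *European J. Combin.*, 2014.
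2. M. Bonamy, C. Geniet. χ-boundedness and neighbourhood complexity of bounded merge-width graphs. arXiv:2504.08266.
3. É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, R. Watrigant. Twin-width and polynomial kernels. arXiv:2107.02882.
4. S. Chatterjee, S. Gupta, S. Saurabh, S. Seetharaman, A. Upasana. Connected dominating set on semi-ladder-free graphs. arXiv:2609.39666.
5. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM*, 2014.
6. I. Dinur. The PCP theorem by gap amplification. *J. ACM*, 2007.
7. P. G. Drange et al. Kernelization and sparseness: the case of dominating set. STACS 2016; arXiv:1411.4575.
8. J. Dreier, I. Eleftheriadis, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. First-order model checking on monadically stable graph classes. FOCS 2024; arXiv:2311.18740.
9. J. Dreier, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.
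10. J. Dreier, S. Toruńczyk. Merge-width and first-order model checking. STOC 2025; arXiv:2502.18065.
11. R. Diestel. *Graph Theory*. Springer. (For standard notation.)
12. E. Eiben, M. Kumar, A. E. Mouawad, F. Panolan, S. Siebertz. Lossy kernels for connected dominating set on sparse graphs. *SIAM J. Discrete Math.*, 2019; arXiv:1706.09339.
13. K. Eickmeyer, A. C. Giannopoulou, S. Kreutzer, O. Kwon, M. Pilipczuk, R. Rabinovich, S. Siebertz. Neighborhood complexity and kernelization for nowhere dense classes of graphs. ICALP 2017.
14. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.
15. U. Feige, S. Jozeph. Universal factor graphs. ICALP 2012; arXiv:1204.6484.
16. S. Guillemot. Parameterized covering in semi-ladder-free hypergraphs. *ACM Trans. Comput. Theory*, 2025.
17. H. A. Kierstead, D. Yang. Orderings on graphs and game coloring number. *Order*, 2003.
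18. D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh. Lossy kernelization. STOC 2017.
19. N. Mählmann, S. Siebertz. Existential positive transductions of sparse graphs. arXiv:2601.15890.
20. J. Nešetřil, P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms*. Springer, 2012.
21. S. Siebertz. Lossy kernels for connected distance-$r$ domination on nowhere dense graph classes. arXiv:1707.09819.
22. X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Math.*, 2009.
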